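\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=3cm]{geometry}
\title[Springer fibers of arbitrary Jordan type]{Springer fibers of arbitrary Jordan type:\\ convolution algebras and microlocal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
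\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\IW}{{}^I W}
\newcommand{\un}{\underline}
\newcommand{\muhom}{\mu\mathit{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SSup}{SS}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\begin{abstract}
Stroppel and Webster realized the generalized arc algebra, which governs a block of category $\cO$ for a maximal parabolic of $\mathfrak{sl}_n$, by convolution on a Springer fiber with two Jordan blocks. We remove the restriction on the Jordan type. For any parabolic subalgebra $\p$ of a semisimple Lie algebra, we show that each integral block of $\cO^\p$ is governed by a convolution algebra on a Springer fiber or Spaltenstein variety, with coefficients in microlocal Hom sheaves. Over the integers, or any field, the construction gives the antispherical Hecke category.

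We then prove that the coefficients are constant for all minuscule parabolics of types $A$, $D$ and $E$, and for the irreducible components in hook type. In these cases we obtain a convolution product on the ordinary integral cohomology of pairwise intersections. The minuscule case of type $A$ recovers the theorem of Stroppel and Webster.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Describing an algebra by convolution ties its representation theory to the topology of a space. Stroppel and Webster \cite{SW} found such a description for Khovanov's arc algebra and its quasi-hereditary cover. Their space is the Springer fiber $Y$ of a nilpotent matrix $N$ with two Jordan blocks. They consider the closures $\cY_x$ of the Bia\l ynicki-Birula cells of $Y$, and multiply classes in
$\bigoplus_{x,y}H^\bullet(\cY_x\cap\cY_y;\C)$
by restricting to a triple intersection, multiplying by a class $f$, and pushing forward. Their main theorem is that a suitable $f$ produces the cover of the arc algebra. By \cite{Str,BS}, this is the endomorphism algebra of a minimal projective generator of $\cO_0^\p$, where $\p\subset\mathfrak{sl}_n$ is the maximal parabolic with the same block sizes as $N$.

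Both $Y$ and $\cO_0^\p$ make sense for every Jordan type. The proof in \cite{SW} does not, since $f$ is built by following a cobordism between circle diagrams one saddle at a time. The later variants that we know of for Springer fibers also keep two blocks. Sch\"afer \cite{Sch} treats two-block Spaltenstein varieties, and Eberhardt, Naisse and Wilbert \cite{ENW} treat real two-block Springer fibers. Ehrig and Stroppel \cite{ES1} identify the underlying vector space for the components in type $D$ with two equal blocks, and indicate that a product can be defined as in \cite{SW}. The Floer-theoretic realizations of Abouzaid and Smith \cite{AS} and of Mak and Smith \cite{MS} concern two-block slices. There is also a hypertoric analogue \cite{BLPW}.\\

We now describe our results. Let $\p$ be a parabolic subalgebra of a complex semisimple Lie algebra, and let $N$ be a regular nilpotent element of its Levi factor. Every nilpotent in $\mathfrak{sl}_n$ arises in this way. The Springer fiber $Y$ of $N$ lies in the cotangent bundle of the flag variety $X$, and its cells are its non-empty intersections with Schubert cells. For such a cell, let $\cE_x$ be the intersection cohomology sheaf of the Schubert variety. Its singular support meets $Y$ in a closed set $S_x\supseteq\cY_x$.

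Ordinary cohomology gives the wrong graded dimensions already for three blocks (Example~\ref{ex:three}), so we allow coefficients. Let $\cH_{xy}$ be the restriction to $Y$ of the complex $\muhom(\cE_x,\cE_y)$ of Kashiwara and Schapira \cite{KS}.

\begin{definition*}
The {\bf convolution algebra} of $Y$ is
\[\tilde H^\bullet=\bigoplus_{x,y}H^\bullet(S_x\cap S_y,\cH_{xy}).\]
Its product is given by pull-back to triple intersections and push-forward, with the composition morphism of $\muhom$ in the role of $f$.
\end{definition*}

After preparations in Section~\ref{sec:paving}, we prove the main result in Section~\ref{sec:conv} (Theorem~\ref{thm:main} and Corollary~\ref{cor:O}).

\begin{theorem*}
Over $\C$, the graded algebra $\tilde H^\bullet$ is isomorphic to the endomorphism algebra of a minimal projective generator of $\cO_0^\p$. Replacing $Y$ by the Spaltenstein varieties of $N$ gives all integral blocks of $\cO^\p$. Over $\Z$ or any field, the same construction applied to Bott--Samelson sheaves gives the antispherical quotient of the Hecke category.
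\end{theorem*}

In Sections~\ref{sec:clean}--\ref{sec:hook} we show that the coefficients are constant in two families (Theorems~\ref{thm:min} and~\ref{thm:hook}).

\begin{theorem*}
Let $\cY_x$ run through either
\begin{enumerate}
\item all cell closures, where the Lie algebra is simple of type $A$, $D$ or $E$ and $\p$ is a proper parabolic with abelian nilradical; or
\item all irreducible components, where $N\in\mathfrak{sl}_n$ has Jordan type $(h,1^{n-h})$ with $h\geq2$.
\end{enumerate}
Then the triple intersections carry integral virtual classes which make
\[\bigoplus_{x,y}H^\bullet(\cY_x\cap\cY_y;\Z)\langle d(x,y)\rangle\]
an associative graded ring under convolution. Its complexification is the endomorphism algebra of the sum of the corresponding indecomposable projectives in $\cO^\p_0$.
\end{theorem*}

Here $d(x,y)$ is the codimension of an intersection of two Lagrangians in either of them. Case (1) in type $A$, tensored with $\C$, is the main theorem of \cite{SW}. Case (2) allows any number of Jordan blocks. Fung \cite{Fung} had related the Poincar\'e polynomials of the intersections in that case to the Kazhdan--Lusztig basis.\\

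Several earlier works suggest a microlocal approach. Webster \cite{Web} relates singular blocks of category $\cO$, which are Koszul dual to parabolic ones, to finite $W$-algebras. C\^ot\'e, Kuo, Nadler and Shende \cite{CKNS} identify abelian categories of deformation quantization modules with perverse microsheaves, over $\C$. Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY} compare Whittaker sheaves with microsheaves on an affine Springer fiber, and propose an analogue for ordinary Springer fibers. The antispherical category has known Whittaker and diagrammatic models \cite{BY,RW,LW}. Our proofs do not use these results. The point of Theorem~\ref{thm:main} is that the antispherical category is computed on the Springer fiber itself, in all cohomological degrees and over $\Z$. We do not address the conjecture of \cite{SW} on Ext-algebras of coherent sheaves.

\section*{Preliminaries}

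Let $G\supset B\supset T$ be a connected complex semisimple group with a Borel subgroup and a maximal torus. Let $(W,S)$ be the Weyl group, $\Phi^+$ the roots of $B$, and $\al_s$ the simple roots. For $J\subset S$ we have the parabolic subgroup $P_J\supset B$, its Weyl group $W_J$ and root system $\Phi_J$, and the nilradical $\mn_J$ of its Lie algebra. Put $\mn=\mn_\emptyset$, $X^J=G/P_J$ and $X=G/B$, with base point $o\in X$ and projections $\pi_J\colon X\to X^J$. A fiber of $\pi_s=\pi_{\{s\}}$ is an {\it $s$-line}. The Killing form gives
\[T^*X^J=\{(gP_J,\xi)\mid \xi\in\Ad_g\mn_J\},\]
and the map $m\colon T^*X^J\to\mg$, $(gP_J,\xi)\mapsto\xi$, is proper.

Fix $I\subset S$. Let $L\supset T$ be the Levi factor of $P=P_I$, let $\p$ be the Lie algebra of $P$, and put $N=\sum_{s\in I}e_s$ with $0\neq e_s\in\mg_{\al_s}$. The {\it Spaltenstein variety} is $Y^J=m^{-1}(N)$, which we also regard as a subvariety of $X^J$. The {\it Springer fiber} is $Y=Y^\emptyset$.

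The coefficient ring $\kk$ is $\Z$ or a field. Sheaves are bounded complexes of sheaves of $\kk$-modules for the classical topology, and functors are derived. We write $\Hom^\bullet(\cF,\cG)=\bigoplus_j\Hom(\cF,\cG[j])$, and $\langle d\rangle$ raises degrees by $d$.

We use the following facts from \cite{KS} about the singular support $\SSup(\cF)\subset T^*M$ and the sheaf $\muhom(\cF,\cG)$ on $T^*M$, for sheaves $\cF,\cG$ on a manifold $M$.
\begin{itemize}
\item[(M1)] The support of $\muhom(\cF,\cG)$ lies in $\SSup(\cF)\cap\SSup(\cG)$, and its global cohomology is $\Hom^\bullet(\cF,\cG)$. There is a natural morphism
\[\muhom(\cG,\cK)\otimes\muhom(\cF,\cG)\to\muhom(\cF,\cK)\]
inducing composition on global cohomology \cite[4.4.2, 4.4.10, 5.4.10]{KS}.
\item[(M2)] For a closed submanifold $Z$, the sheaf $\muhom(\kk_Z,\cG)$ is the Fourier--Sato transform of the specialization $\nu_Z\cG$, placed on $T_Z^*M$ \cite[4.4.3]{KS}.
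\item[(M3)] Let $\pi\colon M\to M'$ be a proper submersion. Let $a$ be the closed embedding of $M\times_{M'}T^*M'$ in $T^*M$, and $b$ its projection to $T^*M'$. Then
\[\SSup(\pi_*\cF)\subset b(a^{-1}\SSup(\cF)),\qquad \SSup(\pi^*\cG)=a(b^{-1}\SSup(\cG)),\]
and there are natural isomorphisms
\begin{align*}
b_*a^*\muhom(\pi^*\cG,\cF)&\cong\muhom(\cG,\pi_*\cF),\\
b_*a^*\muhom(\cF,\pi^!\cG)&\cong\muhom(\pi_*\cF,\cG)
\end{align*}
\cite[4.4.5--4.4.7, 5.4.4, 5.4.5]{KS}.
\item[(M4)] If $M$ is complex, $\kk=\C$, and $\cF,\cG$ are perverse, then $\muhom(\cF,\cG)[\dim_\C M]$ is perverse \cite[10.3.20]{KS}.
\end{itemize}

We also use the theorem of Bia\l ynicki-Birula \cite{BB}. For a $\C^*$-action on a smooth quasi-projective variety, the points whose limit at $0$ lies in a given fixed component $C$ form a smooth locally closed subvariety $C^+$. It is an affine space bundle over $C$, and its fiber at $p$ is equivariantly isomorphic to the positive weight part of the tangent space at $p$. In the projective case the $C^+$ can be ordered so that all initial unions are closed.

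\section{The paving and Bott--Samelson sheaves}\label{sec:paving}

\subsection{Fixed points and cells}
For $x\in W/W_J$, let $X_x^\circ=BxP_J/P_J$ and let $X_x$ be its closure. Put
\[\IW^J=\{x\in W/W_J\mid x^{-1}\al_s\in\Phi^+\setminus\Phi_J\text{ for all }s\in I\}.\]
For $J=\emptyset$ this is the set $\IW$ of shortest representatives of $W_I\backslash W$.

Choose a cocharacter $\la$ of $T$ with $\langle\la,\al_s\rangle=0$ for $s\in I$ and $\langle\la,\al_s\rangle>0$ otherwise. Let $X_L=L/(B\cap L)=P/B$, with inclusion $i\colon X_L\to X$. The components of the fixed locus $X^\la$ are the images of the embeddings
\[\iota_x\colon X_L\to X,\qquad gB\mapsto gxB\qquad(g\in L,\ x\in\IW).\]
Their attracting sets are the $P$-orbits. In particular, $X_L$ is its own attracting set. By Deodhar's lemma, there are two possibilities for $x\in\IW$ and $s\in S$.
\begin{itemize}
\item[(a)] $x\al_s\notin\Phi_I$. Then $xs\in\IW$, and the fixed points on the $s$-line through $\iota_x(b)$ are $\iota_x(b)$ and $\iota_{xs}(b)$.
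\item[(b)] $x\al_s=\al_t$ with $t\in I$. Then $xs=tx\notin\IW$, and the $s$-line through $\iota_x(b)$ is the image under $\iota_x$ of the $t$-line through $b$.
\end{itemize}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item Suppose that $\xi\in\mn$ has a non-zero component in $\mg_{\al_s}$ for each $s\in I$. If $(b,\xi)\in T^*X^J$ and $b\in X_x^\circ$, then $x\in\IW^J$.
\item The set $Y^J\cap X_x^\circ$ lies in the conormal bundle of $X_x^\circ$. It is non-empty if and only if $x\in\IW^J$.
\item We have $Y^\la=\{xB\mid x\in\IW\}$. The $s$-line through such a point lies in $Y$ exactly in case {\rm(a)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $b=gxP_J$ with $g\in B$. Then $\Ad_g^{-1}\xi$ lies in $\Ad_x\mn_J$, and its $\al_s$-components for $s\in I$ are still non-zero. This proves (1). Conversely, $xP_J\in Y^J$ for $x\in\IW^J$. Since $N$ is orthogonal to the Lie algebra of $B$, it is conormal to all $B$-orbits, and (2) follows.

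Every point of $\iota_x(X_L)$ other than $xB$ lies in a cell $X_{ux}^\circ$ with $1\neq u\in W_I$, so is not in $Y$ by (1). Finally, the $s$-line through $xB$ lies in $Y$ if and only if $N\in\Ad_x\mn_{\{s\}}$, that is, if and only if $N$ has no $x\al_s$-component.
\end{proof}

For $x\in\IW^J$, let $\cY_x$ be the closure of $Y^J\cap X_x^\circ$. When $J=\emptyset$, the lemma gives $Y\cap X_x^\circ=Y\cap PxB/B$. So $\cY_x$ is the closure of the attracting set of $xB$ in $Y$, as in \cite{SW}.

\subsection{Bott--Samelson sheaves}
Let $\delta$ be the skyscraper sheaf $\kk_{\{o\}}$, and put $\theta_s=\pi_s^*\pi_{s*}$. For a word $\un w=(s_1,\dots,s_r)$ in $S$, the Bott--Samelson variety is
\[M_{\un w}=\{(b_0=o,b_1,\dots,b_r)\in X^{r+1}\mid \pi_{s_j}b_{j-1}=\pi_{s_j}b_j\text{ for all }j\}.\]
Let $\be\colon M_{\un w}\to X$ be the last projection, and put $E_{\un w}=\be_*\kk=\theta_{s_r}\cdots\theta_{s_1}\delta$.

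\begin{definition}
Let $\cP^J$ be the category of direct summands of finite sums of shifts of the sheaves $\pi_{J*}E_{\un w}$. An object is {\bf negligible} if it is obtained in this way from words whose first letter lies in $I$. A morphism is negligible if it factors through a negligible object. The {\bf antispherical category} is the quotient of $\cP^J$ by the negligible morphisms.
\end{definition}

\begin{lemma}\label{lem:negl}
The functors $\pi_{J*}$, $\pi_J^*$ and $\pi_J^!$ preserve these categories and their negligible objects. The singular support of a negligible object of $\cP^J$ is disjoint from $Y^J$.
\end{lemma}
\begin{proof}
For $\pi_{J*}$ there is nothing to prove, and $\pi_J^!$ is a shift of $\pi_J^*$. If $\gamma$ is a proper birational map of smooth varieties, then $\kk$ is a summand of $\gamma_*\kk$, because the trace splits the unit. Let $\un v$ be a reduced word for the longest element of $W_J$. Apply this remark to the map from the variety of galleries of type $\un v$, with arbitrary starting point, to $X\times_{X^J}X$. By base change and the projection formula, $\pi_J^*\pi_{J*}E_{\un w}$ is a summand of $E_{\un w\,\un v}$. This proves the first claim.

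By (M3), none of the functors $\pi_{J*},\pi_J^*$ enlarges the set $m(\SSup(-))$. For $s\in I$ we have $m(\SSup(\pi_{s*}\delta))=\mn_{\{s\}}$, which does not contain $N$.
\end{proof}

The next statement is an explicit case of hyperbolic localization \cite{Bra}. The sequences with $\un t$ empty in its proof are the antispherical subexpressions of \cite{LW}.

\begin{proposition}\label{prop:split}
The sheaf $i_*i^!E_{\un w}$ is the direct sum of a negligible object and finitely many even shifts of $\delta$.
\end{proposition}
\begin{proof}
By (a) and (b), the components $C$ of $M_{\un w}^\la$ are indexed by the sequences $(x_0=1,x_1,\dots,x_r)$ in $\IW$ with $x_j\in\{x_{j-1},x_{j-1}s_j\}$, through the conditions $b_j\in\iota_{x_j}(X_L)$. Let $\un t$ be the word in $I$ listing the reflections $t$ which arise at the steps $(x_{j-1},s_j)$ of type (b). The maps $\iota_{x_j}^{-1}$ identify $C$ with $M_{\un t}$. If $x_r=1$, they identify $\be|_C$ with the Bott--Samelson map of $\un t$.

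Since $X_L$ is its own attracting set, $\be^{-1}(X_L)$ is the union of the $C^+$ with $x_r=1$. As $\la$ acts trivially on $X_L$, the restriction of $\be$ to such a $C^+$ factors through the affine space bundle $C^+\to C$. The $!$-restriction of the constant sheaf to $C^+$ is $\kk[-2c]$, where $c$ is the codimension of $C^+$. By base change, $i_*i^!E_{\un w}$ is therefore an iterated extension of the sheaves $E_{\un t}[-2c]$.

This argument applies to every subset $I$. For $I=\emptyset$ it shows that $\Hom^\bullet(\delta,E_{\un w})$ lies in even degrees. The right adjoint of $\theta_s$ is $\theta_s[2]$, so $\Hom^\bullet(E_{\un u},E_{\un v})$ lies in even degrees for all words $\un u,\un v$. Returning to the given $I$, we see that all the extensions above split. Finally, $E_{\un t}$ is $\delta$ if $\un t$ is empty, and is negligible otherwise.
\end{proof}

\begin{ex}\label{ex:run}
Let $G=SL_3$, $S=\{s,t\}$ and $I=\{s\}$. Then $\IW=\{1,t,ts\}$. The variety $\cY_1$ is the point $o$, while $\cY_t$ is the $t$-line through $o$ and $\cY_{ts}$ is the $s$-line through $tB$. We have $i_*i^!E_{(t)}=\delta[-2]$, whereas $i_*i^!E_{(t,s)}=E_{(s)}[-2]$ is negligible. This matches the fact that $\cY_1$ meets $\cY_t$ but not $\cY_{ts}$.
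\end{ex}

\subsection{The relation to category $\cO$}\label{sec:O}
Let $\kk$ be a field. By \cite{JMW}, $\cP^J$ is the Krull--Schmidt category of parity complexes on $X^J$. Up to shift it has one indecomposable object $\cE_x$ for each $x\in W/W_J$. This object has support $X_x$, and we normalize it to restrict to $\kk[\dim X_x]$ on $X_x^\circ$. For $\kk=\C$ it is the intersection cohomology sheaf.

\begin{lemma}\label{lem:labels}
The sheaf $\cE_x$ is negligible if and only if $x\notin\IW^J$.
\end{lemma}
\begin{proof}
If $x\in\IW^J$, then $\SSup(\cE_x)$ meets $Y^J$ by Lemma~\ref{lem:cells}(2), so $\cE_x$ is not negligible. Otherwise the longest element $w$ of the coset $x$ satisfies $w^{-1}\al_s<0$ for some $s\in I$. It then has a reduced word $\un w$ beginning with $s$. The negligible object $\pi_{J*}E_{\un w}$ has support $X_x$, so a shift of $\cE_x$ is a summand of it.
\end{proof}

Let $\eta$ be an integral weight such that $\eta+\rho$ is dominant with stabilizer $W_J$. Let $P(x\cdot\eta)$ be the projective cover in $\cO$ of the simple module $L(x\cdot\eta)$. By \cite{Soe} and \cite[Theorem 1.1.3 and \S3]{BGS}, for $\kk=\C$ there is an algebra isomorphism
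\begin{equation}\label{eq:soergel}
A:=\End_\mg\Big(\bigoplus_{x\in W/W_J}P(x\cdot\eta)\Big)\cong\bigoplus_{x,y\in W/W_J}\Hom^\bullet(\cE_x,\cE_y)
\end{equation}
matching the idempotents labeled by $x$. The right hand side gives the Koszul grading of $A$.

The module $L(x\cdot\eta)$ lies in $\cO^\p$ if and only if $\langle x(\eta+\rho),\al_s^\vee\rangle>0$ for all $s\in I$, that is, if and only if $x\in\IW^J$. Let $P^\p(x\cdot\eta)$ be its projective cover there. The block $\cO^\p_\eta$ is the Serre subcategory generated by these simple modules. Hence
\begin{equation}\label{eq:quot}
A^\p_\eta:=\End_\mg\Big(\bigoplus_{x\in\IW^J}P^\p(x\cdot\eta)\Big)\cong A/AeA,
\end{equation}
where $e$ is the sum of the idempotents labeled by $x\notin\IW^J$. We give $A^\p_\eta$ the quotient grading.

\section{Convolution algebras}\label{sec:conv}

\subsection{The convolution product}
For sheaves $\cF,\cG$ on $X^J$, put
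\[S_\cF=\SSup(\cF)\cap Y^J,\qquad \cH(\cF,\cG)=\muhom(\cF,\cG)|_{Y^J}.\]
By (M1) we may regard $\cH(\cF,\cG)$ as a sheaf on $S_\cF\cap S_\cG$. We write
\[H^\bullet(\cF,\cG)=H^\bullet(S_\cF\cap S_\cG,\cH(\cF,\cG)).\]
Given a third sheaf $\cK$, let $p_{12},p_{23},p_{13}$ be the inclusions of $S_\cF\cap S_\cG\cap S_\cK$ in the pairwise intersections. The sheaf $\cH(\cG,\cK)\otimes\cH(\cF,\cG)$ is supported on the triple intersection. So the composition morphism of (M1), restricted to $Y^J$, is the same thing as a morphism
\begin{equation}\label{eq:f}
f\colon p_{23}^*\cH(\cG,\cK)\otimes p_{12}^*\cH(\cF,\cG)\to p_{13}^!\cH(\cF,\cK).
\end{equation}

\begin{definition}
The {\bf convolution} of $a\in H^\bullet(\cF,\cG)$ and $b\in H^\bullet(\cG,\cK)$ is
\[b*a=(p_{13})_*f(p_{23}^*b\cup p_{12}^*a)\in H^\bullet(\cF,\cK).\]
If $\kk$ is a field, the {\bf convolution algebra} of $Y^J$ is $\tilde H^\bullet=\bigoplus_{x,y\in\IW^J}H^\bullet(\cE_x,\cE_y)$.
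\end{definition}

By Lemma~\ref{lem:cells}(2), the set $S_x=S_{\cE_x}$ satisfies $\cY_x\subset S_x\subset Y^J\cap X_x$. Restriction from $T^*X^J$ to $Y^J$ gives a map
\[\res\colon\Hom^\bullet(\cF,\cG)\to H^\bullet(\cF,\cG),\]
and by (M1) it carries composition to convolution.

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:main}
For all $\cF,\cG\in\cP^J$, the map $\res$ is surjective and its kernel consists of the negligible morphisms. Thus convolution is associative, and the groups $H^\bullet(\cF,\cG)$ with this product are the graded morphism spaces of the antispherical category. They are free $\kk$-modules of finite rank.
\end{theorem}

We will reduce to $\cF=\delta$. In that case the following lemma lets us replace $\cG$ by $i_*i^!\cG$. It is a form of the principle that hyperbolic localization commutes with nearby cycles; compare \cite{Ric}.

\begin{lemma}\label{lem:contract}
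Let $\cC$ be a sheaf on $X$ whose cohomology sheaves are locally constant on Schubert cells. If $i^!\cC=0$, then $H^\bullet(\delta,\cC)=0$.
\end{lemma}
\begin{proof}
Let $V$ be the sum of the negative root spaces. We identify it $T$-equivariantly with a neighborhood of $o$ by $v\mapsto\exp(v)o$. Write $V=V_0\oplus V_1$, where $V_0$ is the sum of the root spaces belonging to $L$ and $V_1$ is the sum of the others. Then $V\cap X_L=V_0$, and the covector $N\in V^*$ factors through the projection $q\colon V\to V_0$.

By (M2), $H^\bullet(\delta,\cC)$ is the stalk at $N$ of the Fourier--Sato transform of $\nu_o\cC$. This stalk is
\[H_c^\bullet\big(\{v\in V\mid\operatorname{Re}\langle N,v\rangle\leq0\},\nu_o\cC\big).\]
The set in this formula is a preimage under $q$, so it suffices to prove $q_!\nu_o\cC=0$.

Let $j\colon V\times\R_{>0}\to V\times\R$ be the inclusion, and define $p\colon V\times\R_{>0}\to V$ by $p(v,\tau)=\tau v$. By definition, $\nu_o\cC$ is the restriction of $\tilde\cC=j_*p^*\cC$ to $V\times\{0\}$. Let $\tilde\imath\colon V_0\times\R\to V\times\R$ be the inclusion and put $\tilde q=q\times\mathrm{id}_\R$. The functor $\tilde\imath^!$ commutes with $j_*$ by base change. It also commutes with $p^*$, since $p$ is a submersion and $p^{-1}(V_0)=V_0\times\R_{>0}$. Hence $\tilde\imath^!\tilde\cC=0$.

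Let $\R_{>0}$ act on $V$ through $\la^{-1}$, and trivially on the coordinate $\tau$. The cohomology sheaves of $\cC$ are locally constant on the orbits. Since $p$ and $j$ are equivariant, the same holds for $\tilde\cC$ \cite[\S3.7]{KS}. The action is trivial on $V_0$ and has positive weights on $V_1$. After a radial homeomorphism of each root space, it becomes scalar multiplication in the fibers of the vector bundle $\tilde q$. For a conic sheaf on a vector bundle, the $!$-direct image to the base equals the $!$-restriction to the zero section \cite[3.7.5]{KS}. Therefore $\tilde q_!\tilde\cC\cong\tilde\imath^!\tilde\cC=0$. Base change to $\tau=0$ gives $q_!\nu_o\cC=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Negligible morphisms lie in the kernel of $\res$, by (M1) and Lemma~\ref{lem:negl}. Call a pair $(\cF,\cG)$ {\it good} if $\res$ is surjective, its kernel is negligible, and its target is free of finite rank. Goodness is preserved by shifts, finite sums and summands in each variable.

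Put $\cM(\cF,\cG)=m_*\muhom(\cF,\cG)$, a sheaf on $\mg$. Its global cohomology is $\Hom^\bullet(\cF,\cG)$. Since $m$ is proper, its stalk at $N$ computes $H^\bullet(\cF,\cG)$, and $\res$ is the map from global cohomology to this stalk. The two maps $m$ agree on $X\times_{X^J}T^*X^J$, so (M3) gives natural isomorphisms
\[\cM(\pi_J^*\cG,\cF)\cong\cM(\cG,\pi_{J*}\cF),\qquad \cM(\cF,\pi_J^!\cG)\cong\cM(\pi_{J*}\cF,\cG).\]
On global cohomology these are adjunction isomorphisms. By naturality, an adjunction isomorphism or its inverse takes a morphism factoring through an object $\cK$ to one factoring through the image of $\cK$ under the relevant functor. By Lemma~\ref{lem:negl}, negligible morphisms thus correspond to each other. So in each of the two isomorphisms, one pair is good if and only if the other is.

It follows that $(\pi_{J*}E_{\un v},\cG)$ is good if $(E_{\un v},\pi_J^!\cG)$ is, and that $(\theta_s\cF,\cG)$ is good if $(\cF,\theta_s\cG)$ is. By induction on the length of $\un v$, we need only treat the pairs $(\delta,E_{\un w})$.

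Consider the counit $c\colon i_*i^!E_{\un w}\to E_{\un w}$. It induces an isomorphism on $\Hom^\bullet(\delta,-)$, because $o\in X_L$. It also induces an isomorphism on $H^\bullet(\delta,-)$, by Lemma~\ref{lem:contract} applied to its cone. Composition with $c$ preserves negligible morphisms, so it suffices to show that $(\delta,i_*i^!E_{\un w})$ is good. By Proposition~\ref{prop:split}, we are left with the pairs $(\delta,\cK)$ for negligible $\cK$, and the pair $(\delta,\delta)$. In the first case every morphism is negligible and $H^\bullet(\delta,\cK)=0$. In the second, $\muhom(\delta,\delta)$ is the constant sheaf on $T_o^*X$, so $\res$ is the identity of $\kk$.

Associativity follows because $\res$ is surjective and multiplicative.
\end{proof}

\begin{corollary}\label{cor:O}
For $\kk=\C$ there is an isomorphism of graded algebras $\tilde H^\bullet\cong A^\p_\eta$, under which $H^\bullet(\cE_x,\cE_y)$ corresponds to $\Hom_\mg(P^\p(x\cdot\eta),P^\p(y\cdot\eta))$.
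\end{corollary}
\begin{proof}
By Lemma~\ref{lem:labels}, the isomorphism \eqref{eq:soergel} identifies $AeA$ with the ideal of negligible morphisms. Now apply Theorem~\ref{thm:main} and \eqref{eq:quot}.
\end{proof}

\begin{ex}\label{ex:three}
Let $G=SL_3$ and $I=J=\emptyset$, so that $N=0$ has three Jordan blocks and $Y=X$. The smooth surfaces $\cY_{st}$ and $\cY_{ts}$ meet in a union $Z$ of two lines through $o$. On the zero section $\muhom$ is the usual sheaf Hom, so $\cH(\cE_{st},\cE_{ts})$ is the shifted dualizing complex $\omega_Z[-4]$. The corresponding space of homomorphisms in $\cO_0$ has graded dimension $2q^2+q^4$. No shift of the Poincar\'e polynomial $1+2q^2$ of $Z$ is equal to this.
\end{ex}

\section{Clean intersections and virtual classes}\label{sec:clean}

From now on $J=\emptyset$ and $\eta=0$. Two submanifolds meet {\it cleanly} if their intersection is a manifold whose tangent spaces are the intersections of their tangent spaces. For smooth subvarieties this means that the scheme-theoretic intersection is smooth.

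\subsection{The local computation}
We use the notion of a sheaf which is {\it simple} along a conic Lagrangian submanifold $\La$ \cite[\S7.5]{KS}. This means that its singular support lies locally in $\La$ and that its microlocal type is a shift of $\kk$. The type is locally constant along $\La$ up to shift. The following lemma is known in other formulations; see \cite{Ike}.

\begin{lemma}\label{lem:local}
Let $\cF_1,\cF_2$ be simple along conic Lagrangians $\La_1,\La_2$ which meet cleanly near a point $p$ outside the zero section. Then, near $p$, we have $\muhom(\cF_1,\cF_2)\cong\kk_{\La_1\cap\La_2}[-d]$ for some integer $d$. If $\cF_1=\cF_2$, then $d=0$.
\end{lemma}
\begin{proof}
By the normal form for clean conic Lagrangian pairs \cite[Theorem 21.2.10]{Hor}, a local homogeneous symplectic transformation carries $\La_1$ and $\La_2$ to the conormal bundles of $\{0\}$ and of a linear subspace $Z$ in a real vector space. Such a transformation lifts to an equivalence of the categories of sheaves localized at the points in question. This equivalence preserves $\muhom$ and simplicity \cite[7.2.1, 7.2.2, 7.5.11]{KS}. A sheaf which is simple along a conormal bundle is isomorphic, in the localized category, to a shift of the constant sheaf on the submanifold \cite[6.6.1]{KS}. Finally, by (M2), $\muhom(\kk_{\{0\}},\kk_Z)$ is the Fourier--Sato transform $\kk_{Z^\perp}[-\dim_\R Z]$ of $\kk_Z$.
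\end{proof}

\subsection{Clean families}
For $x\in\IW$, let $\cF_x$ be either $E_{\un x}[\ell(x)]$ for a chosen reduced word $\un x$, or $\kk_{X_x}[\ell(x)]$ if $X_x$ is smooth. The second sheaf is a summand of the first, as in the proof of Lemma~\ref{lem:negl}. Thus $\cF_x\in\cP^\emptyset$ in both cases.

\begin{definition}
A collection of such sheaves $\cF_x$ is a {\bf clean family} if there are a conic open neighborhood $\Omega$ of $Y$ in $T^*X$ and smooth closed conic Lagrangian subvarieties $\La_x\subset\Omega$ such that:
\begin{itemize}
\item[(C1)] $\La_x$ lies over $X_x$ and contains $\SSup(\cF_x)\cap\Omega$, for every $\kk$;
\item[(C2)] $\La_x$ and $\La_y$ meet cleanly near $Y$;
\item[(C3)] the variety $\La_x\cap\La_y\cap Y$ is either empty, or smooth, connected and simply connected (also when $x=y$).
\end{itemize}
We write $d(x,y)$ for the complex codimension of $\La_x\cap\La_y$ in $\La_x$ along $Y$.
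\end{definition}

We abbreviate $\cY_{xy}=\cY_x\cap\cY_y$ and $\cY_{xyz}=\cY_x\cap\cY_y\cap\cY_z$.

\begin{proposition}\label{prop:clean}
Suppose $N\neq0$. For a clean family, $\La_x\cap Y=\cY_x$ and
\[\cH(\cF_x,\cF_y)\cong\kk_{\cY_{xy}}[-d(x,y)].\]
There are homology classes $[\cY_{xyz}]^{\rm vir}\in H_\bullet(\cY_{xyz};\kk)$ such that convolution on $\bigoplus_{x,y}H^\bullet(\cY_{xy};\kk)\langle d(x,y)\rangle$ is given by
\begin{equation}\label{eq:vir}
(b*a)\cap[\cY_{xz}]=(p_{13})_*\big((p_{23}^*b\cup p_{12}^*a)\cap[\cY_{xyz}]^{\rm vir}\big).
\end{equation}
If $\kk$ is a field, then $\cF_x$ is the sum of $\cE_x$ and a negligible object. If $\kk=\Z$, then the complexification of this graded ring is $\End_\mg(\bigoplus_xP^\p(x\cdot0))$.
\end{proposition}
\begin{proof}
Near $X_x^\circ$, the sheaf $\cF_x$ is a shifted constant sheaf on that cell. By (C1) and Lemma~\ref{lem:cells}(2), the variety $\La_x\cap Y$ contains $Y\cap X_x^\circ$ as a non-empty open subset. It is irreducible by (C3), so it equals $\cY_x$. The sheaf $\cF_x$ is simple along $\La_x$ at $(xB,N)$, and hence at every point of the connected set $\cY_x$.

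By Lemma~\ref{lem:local}, $\cH(\cF_x,\cF_y)$ is a local system of rank one on $\cY_{xy}$, placed in a single degree $d$. It is constant by (C3). In particular, $H^0(\cF_x,\cF_x)=\kk$.

If $\kk$ is a field, write $\cF_x=\cE_x\oplus\cK$. The identity of $\cE_x$ gives a non-zero idempotent in $H^0(\cF_x,\cF_x)$, by Lemma~\ref{lem:labels} and Theorem~\ref{thm:main}. So the identity of $\cK$ maps to zero, and $\cK$ is negligible.

The changes of shift of a simple sheaf, along a Lagrangian and under a symplectic transformation, are given by inertia indices of Lagrangian subspaces \cite[7.5.6, 7.5.11]{KS}. Thus $d$ does not depend on $\kk$, and we may compute it for $\kk=\C$. Near $Y$ we then have $\muhom(\cF_x,\cF_y)=\muhom(\cE_x,\cE_y)$, by Lemma~\ref{lem:negl}. By (M4), the sheaf $\C_{\La_x\cap\La_y}[\dim X-d]$ is perverse there, so $d=d(x,y)$.

Fix trivializations of the local systems, and put $\epsilon=d(x,y)+d(y,z)-d(x,z)$. The morphism \eqref{eq:f} becomes an element of
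\[\Hom(\kk_{\cY_{xyz}},p_{13}^!\kk_{\cY_{xz}}[\epsilon])\cong H_{2\dim\cY_{xz}-\epsilon}(\cY_{xyz};\kk),\]
by Poincar\'e duality on the smooth projective variety $\cY_{xz}$. This is the virtual class, and \eqref{eq:vir} is the definition of convolution rewritten in homology. The cohomology of $\cY_{xy}$ is even, by Theorem~\ref{thm:main} and the parity vanishing in the proof of Proposition~\ref{prop:split}. So the signs coming from the shifts depend only on $x,y,z$, and we absorb them in the class.

Finally, morphism spaces between these constructible sheaves commute with the flat extension $\Z\to\C$. So does the negligible ideal, which is the sum of the images of composition through the $E_{\un w}$ with first letter in $I$. The last claim now follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:O}.
\end{proof}

\begin{remark}
If $\cY_{xyz}$ is smooth, then $[\cY_{xyz}]^{\rm vir}=f\cap[\cY_{xyz}]$ for a unique cohomology class $f$, and \eqref{eq:vir} is the product $*_f$ of \cite[\S4.1]{SW}. Stroppel and Webster ask there for a symplectic source of classes which give an associative product. Proposition~\ref{prop:clean} provides one. Over $\Z$, the only choice in trivializing the coefficient sheaves is a sign for each pair $(x,y)$.
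\end{remark}

\section{Pairwise intersections in the minuscule case}\label{sec:min}

In this section $G$ is simple, adjoint and simply laced, and $\p\neq\mg$ has abelian nilradical. The possible types of $(G,L)$ are
\[(A_{n-1},A_{k-1}\times A_{n-k-1}),\quad(D_n,A_{n-1}),\quad(D_n,D_{n-1}),\quad(E_6,D_5),\quad(E_7,E_6).\]
We take $\la$ to be the corresponding minuscule coweight, so that $\langle\la,\al\rangle\in\{0,\pm1\}$ for all roots $\al$. We identify roots with coroots by the form with $(\al,\al)=2$.

\begin{theorem}\label{thm:min}
The sheaves $E_{\un x}[\ell(x)]$, for $x\in\IW$, form a clean family. Each non-empty $\cY_x\cap\cY_y$ is an iterated $\CP^1$-bundle over a point. Hence \eqref{eq:vir} makes
\[\bigoplus_{x,y\in\IW}H^\bullet(\cY_x\cap\cY_y;\Z)\langle d(x,y)\rangle\]
an associative graded ring whose complexification is $A^\p_0$.
\end{theorem}

In rank one we have $N=0$. There (M2) gives the conclusion of Lemma~\ref{lem:local} directly for the two sheaves $\delta$ and $\kk_X[1]$, so Proposition~\ref{prop:clean} still applies.

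\subsection{Temperley--Lieb relations}

\begin{lemma}\label{lem:noA2}
If $s,t\in S$ do not commute, then $Y^{\{s,t\}}$ is empty.
\end{lemma}
\begin{proof}
Otherwise this projective variety has a $\la$-fixed point. The fiber of $\pi_{\{s,t\}}$ over it lies in $Y$ and contains a fixed point, which is $zB$ for some $z\in\IW$. The values of $\la$ on $z\al_s$, $z\al_t$ and $z\al_s+z\al_t$ lie in $\{0,\pm1\}$, so one of them is zero. The corresponding $T$-stable curve in the fiber is then fixed pointwise. This contradicts Lemma~\ref{lem:cells}(3).
\end{proof}

Let $\mg^\circ$ be the set of $\xi\in\mg$ which have non-zero $\al_s$-component for each $s\in I$, and which lie outside $\Ad_G\mn_{\{s,t\}}$ for all non-commuting $s,t$. This is an open neighborhood of $N$, stable under $\la$ and under dilations. We will shrink it finitely many times, keeping these properties. Let $\Omega\subset T^*X$ and $\Omega^s\subset T^*X^{\{s\}}$ be its preimages, and put
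\[D_s=X\times_{X^{\{s\}}}\Omega^s\subset\Omega,\qquad Z_s=D_s\times_{\Omega^s}D_s\subset\Omega\times\Omega.\]
Thus $D_s$ is a smooth divisor and $\varpi_s\colon D_s\to\Omega^s$ is a $\CP^1$-bundle. The symplectic form restricted to $D_s$ is pulled back from $\Omega^s$. We write $\circ$ for the scheme-theoretic fiber product of correspondences over $\Omega$. In type $A$, relations like the following appear in \cite{CK,AN}.

\begin{lemma}\label{lem:TL}
The following hold for schemes over $\Omega\times\Omega$.
\begin{enumerate}
\item $Z_s\circ Z_s$ is a $\CP^1$-bundle over $Z_s$.
\item $Z_s\circ Z_t\cong Z_t\circ Z_s$ if $st=ts$.
\item $Z_s\circ Z_t\circ Z_s\cong Z_s$ if $st\neq ts$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. In (2), for $s\neq t$, both sides parametrize the triples $(b,b',\xi)$ such that $b$ and $b'$ have the same image $gP_{\{s,t\}}$, with $\xi\in\mg^\circ\cap\Ad_g\mn_{\{s,t\}}$.

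For (3), note that $D_t$ is the zero scheme of a section of the line bundle associated with the $B$-module $\mn/\mn_{\{t\}}$. This bundle has degree $-(\al_t,\al_s)=1$ on an $s$-line. Suppose the section vanishes on the whole fiber of $\varpi_s$ over $(gP_{\{s\}},\xi)$. Then $\Ad_g^{-1}\xi$ lies in the largest $P_{\{s\}}$-submodule of $\mn_{\{s\}}\cap\mn_{\{t\}}$. This submodule is $\mn_{\{s,t\}}$, contrary to $\xi\in\mg^\circ$. So $D_s\cap D_t\to\Omega^s$ is an isomorphism, and by symmetry so is $D_s\cap D_t\to\Omega^t$. Therefore
\[Z_s\circ Z_t\circ Z_s=D_s\times_{\Omega^s}(D_s\cap D_t)\times_{\Omega^t}(D_s\cap D_t)\times_{\Omega^s}D_s\cong Z_s.\qedhere\]
\end{proof}

\subsection{Smoothness of the Lagrangians}
Put $\La_\emptyset=T_o^*X\cap\Omega$ and $\La_{\un w}=\La_\emptyset\circ Z_{s_1}\circ\dots\circ Z_{s_r}$. The last projection $\La_{\un w}\to\Omega$ is proper. Its image lies over $\be(M_{\un w})$ and inside $m^{-1}(\mn)$, and by (M3) it contains $\SSup(E_{\un w})\cap\Omega$. If $s_1\in I$, then $\La_{\un w}$ is empty.

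We label the fixed point $zB\in Y$ by $\mu_z=z^{-1}\la$, which identifies $Y^\la$ with $W\la$. By Lemma~\ref{lem:cells}(3), the $s$-line through $\mu$ lies in $Y$ if and only if $(\mu,\al_s)\neq0$. Its other fixed point is then $s\mu=\mu\mp\al_s$. A {\it cube} is a subset of $W\la$ of the form
\[\Big\{\mu+\sum_{\gamma\in\Gamma'}\gamma\ \Big|\ \Gamma'\subset\Gamma\Big\},\]
where $\Gamma$ is a set of pairwise orthogonal roots, its {\it edges}. The edges take the place of the cups in a cup diagram. The use of orthogonal roots for this purpose goes back to Enright and Shelton \cite{EnSh}.

\begin{proposition}\label{prop:smooth}
After shrinking $\mg^\circ$, the following holds for each reduced word $\un x$ of each $x\in\IW$. The map $\La_{\un x}\to\Omega$ is a closed embedding of a smooth Lagrangian, and $\La_{\un x}\cap Y^\la$ is a cube containing $\mu_x$.
\end{proposition}
\begin{proof}
This is clear for $x=1$. Let $\un x=\un y\,s$. Then $y\in\IW$, and we may assume the claim for $\La=\La_{\un y}$. Let $\Sigma$ be its cube, with base vertex $\mu$ and edges $\Gamma$, and put $\al=\al_s$.

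First, no two vertices of $\Sigma$ differ by $\al$. If two did, comparing lengths would give $\pm\al\in\Gamma$. One of $\mu_y\pm\al$ would then be a vertex. It has the same length as $\mu_y$, so it would be $s\mu_y=\mu_x$. This is impossible, because $\La$ lies over $X_y$ and $x>y$.

Next we show that, after shrinking, each fiber of $\varpi_s$ meets $\La$ in a scheme of length at most one. The locus in $\Omega^s$ where this fails is closed, conic and $\la$-stable. If it misses $Y^{\{s\}}$, we remove its image from $\mg^\circ$. Otherwise it contains a fixed point of $Y^{\{s\}}$, over which lies a $\la$-stable $s$-line $\ell\subset Y$. By the previous paragraph, $\La$ does not contain both fixed points of $\ell$. So $\La\cap\ell$ is supported at a single fixed point $p$, and $\ell$ is tangent to $\La$ at $p$.

The weights of $\la$ on $T_p\Omega$ lie in $\{0,\pm1\}$. Let $\epsilon=\pm1$ be the weight of $T_p\ell$, and let $U\subset\Omega$ be the set of points attracted to $p$ by $\la^\epsilon$. Then $U$ is a vector space on which $\la^\epsilon$ acts by scalar multiplication. The subset $U\cap\La$ is the corresponding attracting set in the smooth variety $\La$. It is a smooth closed cone, hence a linear subspace, and its tangent space is the $\epsilon$-weight space of $T_p\La$. The subset $U\cap\ell$ is a line through the origin tangent to this subspace, so it is contained in it. Thus $\ell\subset\La$, a contradiction.

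It follows that the proper map $\La\cap D_s\to\Omega^s$ is a closed embedding. At a point of $\La\cap D_s$, the symplectic orthogonal of $TD_s$ is the tangent line to the fiber of $\varpi_s$. This line is not in $T\La$, so $\La$ is transverse to $D_s$. The image of $\La\cap D_s$ is therefore a smooth Lagrangian in $\Omega^s$. Its preimage under $\varpi_s$ is $\La_{\un x}$, which proves the first claim.

The fixed points of $\La_{\un x}$ in $Y$ form the set
\[\Sigma'=\{\kappa,\ s\kappa\mid\kappa\in\Sigma,\ (\kappa,\al)\neq0\},\]
which contains $\mu_x$. Since $\pm\al\notin\Gamma$, we may choose the base vertex so that $(\gamma,\al)\in\{0,1\}$ for all $\gamma\in\Gamma$. Write $\Gamma=\Gamma_0\sqcup\Gamma_1$ accordingly. The function $(-,\al)$ takes values in $\{0,\pm1\}$ on $\Sigma$, so $|\Gamma_1|\leq2$.

If $|\Gamma_1|\leq1$, the vertices not orthogonal to $\al$ form a face with edges $\Gamma_0$, on which $(-,\al)$ is constant. Then $\Sigma'$ is a cube whose edges are $\Gamma_0$ and one of $\pm\al$. If $\Gamma_1=\{\gamma_1,\gamma_2\}$, then $(\mu,\al)=-1$. The vector $\gamma_1+\gamma_2-\al$ has square length $2$, so it is a root, and it is orthogonal to $\al$ and $\Gamma_0$. In this case $\Sigma'$ is the cube with base vertex $\mu$ and edges $\Gamma_0\cup\{\al,\gamma_1+\gamma_2-\al\}$.
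\end{proof}

\subsection{Intersections of the Lagrangians}

\begin{lemma}\label{lem:base}
Let $\un u$ be a reduced word of $u\in\IW$. If $p=(o,N)$ lies in $\La_{\un u}$, then the scheme $\La_{\un u}\cap\La_\emptyset$ is smooth at $p$.
\end{lemma}
\begin{proof}
The weights of $\la$ on $T_p\La_\emptyset=\mn$ are non-negative. So the tangent space of the intersection has dimension at most that of the non-negative weight part of $T_p\La_{\un u}$. This is the dimension of the attracting set $C^+\subset\La_{\un u}$ of the fixed component $C$ through $p$. It therefore suffices to show $C^+\subset\La_\emptyset$.

Let $(b,\xi)\in C^+$. Since $C$ lies over $X_L$, which is its own attracting set, we have $b\in X_w^\circ$ for some $w\in W_I$. Since $\xi\in\mn\cap\mg^\circ$, Lemma~\ref{lem:cells}(1) gives $w\in\IW$. Hence $w=1$ and $b=o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take $\La_x=\La_{\un x}$, which is smooth by Proposition~\ref{prop:smooth}. We have already noted (C1). The correspondences $Z_s$ are symmetric, so as schemes over $\mg^\circ$ we have
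\[\La_x\cap\La_y\cong\La_{\un w}\times_\Omega\La_\emptyset,\]
where $\un w$ is $\un x$ followed by the reverse of $\un y$.

Using commutations and the replacements $ss\to s$ and $sts\to s$ (for $st\neq ts$), transform $\un w$ into a word $\un u$ which cannot be shortened further. By Lemma~\ref{lem:TL}, $\La_x\cap\La_y$ is an iterated $\CP^1$-bundle over $\La_{\un u}\times_\Omega\La_\emptyset$, compatibly with the maps to $\mg^\circ$. By Tits' solution of the word problem \cite[Theorem 3.3.1]{BjBr}, $\un u$ is reduced, and every reduced word of its product $u$ is obtained from it by commutations.

If $u\notin\IW$, one of these words begins with a letter of $I$, and $\La_x\cap\La_y$ is empty. If $u\in\IW$, the fiber of $\La_{\un u}\cap\La_\emptyset$ over $N$ is a subscheme of the reduced point $(o,N)$. By Lemma~\ref{lem:base}, $\La_{\un u}\cap\La_\emptyset$ is smooth along this fiber. This proves (C2). It also shows that $\La_x\cap\La_y\cap Y$ is empty or an iterated $\CP^1$-bundle over a point, which gives (C3). Now apply Proposition~\ref{prop:clean}.
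\end{proof}

\begin{remark}
In type $A$, the nilpotent $N$ has two Jordan blocks, and $A_0^\p$ is the quasi-hereditary cover of the generalized arc algebra \cite{Str,BS}. Complexifying Theorem~\ref{thm:min} thus gives the main theorem of \cite{SW}; the version for the arc algebra follows by keeping the idempotents of the irreducible components. For $(D_n,A_{n-1})$, the algebra $A_0^\p$ is the type $D$ arc algebra of \cite{ES2}. Our proof also shows that the graded dimensions of the antispherical morphism spaces between the $\cE_x$ do not depend on the field. This agrees with the results of \cite{BDHN,Bai}.
\end{remark}

\begin{ex}
In Example~\ref{ex:run}, the summands for $(t,t)$ and $(ts,ts)$ are $H^\bullet(\CP^1;\Z)$, and the summand for $(1,1)$ is $\Z$. The pairs $(1,t)$, $(t,1)$, $(t,ts)$ and $(ts,t)$ each contribute $\Z\langle1\rangle$. The ring has rank nine.
\end{ex}

\section{Irreducible components in hook type}\label{sec:hook}

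Let $G=SL_n$ and $2\leq h\leq n$. Let $v_1,\dots,v_n$ be the standard basis, and let $Nv_j=v_{j-1}$ for $2\leq j\leq h$ and $Nv_j=0$ otherwise. Thus $N$ has Jordan type $(h,1^{n-h})$.

\begin{theorem}\label{thm:hook}
Let $x$ run through the elements of $\IW$ for which $\cY_x$ is an irreducible component of $Y$. The Schubert varieties $X_x$ are smooth, and the sheaves $\kk_{X_x}[\ell(x)]$ form a clean family with $d(x,y)=\dim Y-\dim\cY_{xy}$. The triple intersections are smooth. Hence there are integral cohomology classes $f$ on them such that
\[b*a=(p_{13})_*(p_{23}^*b\cup p_{12}^*a\cup f)\]
is an associative graded product on $\bigoplus_{x,y}H^\bullet(\cY_x\cap\cY_y;\Z)\langle d(x,y)\rangle$. The complexification of this ring is $\End_\mg(\bigoplus_xP^\p(x\cdot0))$.
\end{theorem}

The components and their pairwise intersections were described as varieties by Vargas \cite{Var} and Fung \cite{Fung}. We need the scheme structure, and so we give the computation.

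\begin{proof}
Put $V_j=\langle v_1,\dots,v_j\rangle$ and $Q=\langle v_{h+1},\dots,v_n\rangle$. Consider the $\binom{n-1}{h-1}$ sequences $a=(a_0,\dots,a_{n-1})$ with $a_0=0$, $a_{n-1}=h-1$ and $a_j-a_{j-1}\in\{0,1\}$. For each of them let
\[X_a=\{F_\bullet\in X\mid V_{a_j}\subset F_j\text{ for all }j\}.\]
Choosing $F_{n-1},F_{n-2},\dots$ in turn exhibits this scheme as an iterated projective bundle. It is $B$-stable, so it is a smooth Schubert variety. Its conormal space at $F_\bullet$ is $\sum_j\Hom(\C^n/F_j,V_{a_j})$. Computing in a basis adapted to $F_\bullet$, we find that its conormal bundle is the scheme
\[\La_a=\{(F_\bullet,\xi)\mid V_{a_j}\subset F_j\text{ and }\xi F_{j+1}\subset V_{a_j}\text{ for }0\leq j<n\}.\]
This is the singular support of $\kk_{X_a}$, so (C1) holds with $\Omega=T^*X$.

The map $m$ sends $\La_a$ into $R=\{\xi\in\mn\mid\operatorname{im}\xi\subset V_{h-1}\}$. The orbit $B\cdot N$ is the open subset of $R$ on which $\xi|_{V_h}$ is regular nilpotent. Over this orbit, any scheme-theoretic intersection of the $\La_a$ is a $B$-equivariant fiber bundle. So it is smooth near $Y$ as soon as its fiber over $N$ is smooth.

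Take a non-empty set of sequences, and let $u$ and $l$ be their pointwise maximum and minimum. These are sequences of the same kind. Since $N^{-1}V_c=V_{c+1}\oplus Q$ for $c<h$, the fiber over $N$ of the intersection is the scheme of flags satisfying
\begin{equation}\label{eq:hook}
V_{u_j}\subset F_j\subset V_{l_{j-1}+1}\oplus Q\qquad(0<j<n).
\end{equation}
It is empty if $u_j>l_{j-1}+1$ for some $j$, so suppose this does not happen. Call $j$ {\it rigid} if $u_j=l_{j-1}+1$. Also call $0$ and $n$ rigid, with $u_n=h$. At a rigid index, \eqref{eq:hook} says that $F_j=V_{u_j}\oplus Q_j$ for a subspace $Q_j\subset Q$ of dimension $j-u_j$. These dimensions increase weakly from $0$ to $n-h$.

At a non-rigid index we have $u_j=l_{j-1}$, which forces $u_{j-1}=u_j=l_{j-1}=l_j$. Let $j<j'$ be consecutive rigid indices with $j'>j+1$. Then $u$ and $l$ have a common constant value $c$ on $j,\dots,j'-1$, and $u_{j'}=c+1$. The conditions \eqref{eq:hook} strictly between $j$ and $j'$ therefore follow from $V_c\subset F_j$ and $F_{j'}\subset V_{c+1}\oplus Q$.

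This reasoning is valid for flags of subbundles over any base scheme. So the scheme \eqref{eq:hook} is a bundle over the variety of partial flags $(Q_j)$ in $Q$, and its fibers are products of complete flag varieties. It is smooth, connected and simply connected. This proves (C2), (C3) and the smoothness of triple intersections.

For a single sequence the scheme \eqref{eq:hook} is non-empty. By Lemmas~\ref{lem:negl} and~\ref{lem:labels}, $X_a=X_x$ with $x\in\IW$, and $\La_a\cap Y=\cY_x$ by Proposition~\ref{prop:clean}. Distinct sequences give distinct $x$, and
\[\dim\cY_x=\dim X-\dim R=\binom{n-h+1}{2}.\]
By \cite{Spa}, $Y$ has this dimension and has $\binom{n-1}{h-1}$ irreducible components, one for each standard tableau of hook shape. So we have found all of them. Since $\La_x$ and $\La_x\cap\La_y$ are fiber bundles over the same orbit, $d(x,y)=\dim Y-\dim\cY_{xy}$. The remaining claims follow from Proposition~\ref{prop:clean}.
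\end{proof}

\end{document}
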